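# Uniqueness and instability of plasmon-solitons in the complex Duffing oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solitary solutions of the Duffing equation of a plasmonic waveguide are studied for arbitrary complex coefficients and any power of the nonlinearity. A monotonicity formula is derived for the rising edge of a pulse. It shows that the chirped Pereira–Stenflo pulse is the only single-humped soliton, and so gives a necessary and sufficient condition on the ratio of the nonlinear to the linear coefficient. The same formula proves that this pulse is linearly unstable for every nonzero linear loss or gain. The single-hump hypothesis cannot be dropped: every non-real nonlinear coefficient of the Duffing equation admits infinitely many $N$-pulse solitons for each $N\ge2$.

## 1 Introduction

With complex coefficients, the Duffing equation has no conserved energy, and its solitons cannot be read from a phase plane. It is then the stationary complex Ginzburg–Landau equation. Hocking and Stewartson [1] and Pereira and Stenflo [2] found an exact chirped pulse by an ansatz. Correia and Figueira constructed this pulse for general powers and showed that there is at most one soliton when all coefficients *and the propagation constant* are prescribed [3]. The propagation constant is an unknown, however, so this does not say how many fundamental solitons a given medium carries. Afendikov and Mielke obtained multi-pulse solutions near the exact pulse under a transversality condition [4]. Kapitula and Sandstede analyzed stability near the conservative Schrödinger limit [5]. Afendikov and Bridges found a positive eigenvalue numerically, for the coefficients of plane Poiseuille flow [6]. Turaev and Zelik verified nondegeneracy of the pulse for small chirp [7].

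Surface plasmons are strongly damped, so their coefficients need not be close to the conservative ones. Marini and Skryabin derived a Ginzburg–Landau equation for amplified plasmons and discussed its chirped pulse [8]. Sharif described temporal plasmon-solitons by inserting complex parameters into the elliptic solutions of the real Duffing equation [9]. He reported Lorentz-type and Fano-type waveforms and proposed that the ratio of the nonlinear to the absorption coefficient selects the mode.

In this article, the exact selection rule for single-humped solitons is proved, with no ansatz and no smallness assumption (Theorem 1). Instability is then established for all coefficients with nonzero linear loss or gain (Theorem 2). To my knowledge, neither statement has been proved before. Finally, multi-pulse solitons are obtained without a transversality hypothesis (Theorem 3).

## 2 Theory

The undriven amplitude equation of [9], with a general exponent $\sigma>0$, is

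$$i\left(\Psi_z+v_g^{-1}\Psi_t\right)-\frac{k''}{2}\Psi_{tt}+\gamma|\Psi|^{2\sigma}\Psi+i\eta\Psi=0. \tag{1}$$

The Kerr case is $\sigma=1$. The group velocity $v_g$ and the absorption $\eta$ are real, and $\gamma$ is complex. The dispersion $k''\neq0$ may be complex, with $\operatorname{Im}k''\ge0$. Put $d=-ik''/2$, so that $\operatorname{Re}d\ge0$. A stationary wave $\Psi=e^{iqz}A(t-z/v_g)$, with real propagation constant $q$, obeys

$$A''+g|A|^{2\sigma}A=\lambda A,\qquad g=-\frac{2\gamma}{k''},\qquad \lambda=\frac{\eta+iq}{d}. \tag{2}$$

For $\sigma=1$ this is the Duffing equation of [9], whose coefficients are denoted there by $\gamma'=g$ and $\eta'=-\lambda$.

A *soliton* is a nonzero solution on $\mathbb R$ that tends to zero at both ends. It is *single-humped* if $|A|$ is nondecreasing up to some time and nonincreasing afterwards. Note that $A\to0$ implies $A''\to0$, and hence $A'\to0$.

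The first lemma is essentially known [3,7].

**Lemma 1.** (a) *Let $\lambda=\mu^2$ with $\operatorname{Re}\mu>0$. Up to translation and a constant phase, exactly one nonzero solution tends to zero as $t\to-\infty$. It satisfies $A'/A=\mu+O(|A|^{2\sigma})$ and $A\sim Ce^{\mu t}$ with $C\ne0$.*

(b) *If a soliton exists, neither $\lambda$ nor $g$ lies in $(-\infty,0]$. After a translation, the soliton is even or odd.*

*Proof.* (a) The origin is a hyperbolic equilibrium of a $C^1$ vector field. Its local unstable manifold is a $C^1$ graph $A'=f(A)$, with $Df(0)=\mu$ and $f(e^{i\theta}A)=e^{i\theta}f(A)$. On this graph $w=A'/A\to\mu$ as $A\to0$, so $|A|$ increases strictly. Any two such solutions pass through the same small modulus, which proves uniqueness. The estimates follow by integrating
$$(w-\mu)'=-(w+\mu)(w-\mu)-g|A|^{2\sigma}$$
from $-\infty$.

(b) Suppose $\lambda\le0$. Then $(\operatorname{Im}\bar AA')'=-(\operatorname{Im}g)|A|^{2\sigma+2}$, so $g$ is real and $\operatorname{Im}\bar AA'\equiv0$. Thus $A'=0$ where $|A|$ attains its maximum $A_0$. The energy integral gives
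$$|A'|^2=\lambda|A|^2\left(1-|A/A_0|^{2\sigma}\right)\le0,$$
which is impossible.

Part (a) therefore applies to both $A(t)$ and $A(-t)$. After a translation, $A(-t)=e^{i\theta}A(t)$, and so $e^{2i\theta}=1$. Finally, the identity $\lambda\int|A|^2=g\int|A|^{2\sigma+2}-\int|A'|^2$ excludes $g\le0$. ∎

The map $\beta\mapsto\arctan\beta+\arctan\frac{\beta}{1+\sigma}$ is a bijection from $\mathbb R$ onto $(-\pi,\pi)$. Every $g\notin(-\infty,0]$ is therefore uniquely of the form

$$g=g_0\,b(b+\sigma),\qquad b=1+i\beta,\qquad g_0>0. \tag{3}$$

Where $A\neq0$, define

$$n=g_0|A|^{2\sigma},\qquad W=\frac{A'}{bA},\qquad V=\operatorname{Im}W,\qquad P=\frac\lambda b-bW^2-bn. \tag{4}$$

Also put $u=\operatorname{Re}(bW)=|A|'/|A|$. Eq.(2) becomes $W'=P-\sigma n$, and differentiation of $P$ gives
$$P'=-2bWP+2\sigma bn(W-u).$$
Since $W-u=(\beta+i)V=i\bar bV$, one obtains

$$n'=2\sigma un,\qquad V'=\operatorname{Im}P,\qquad P'=-2bWP+2i\sigma|b|^2nV. \tag{5}$$

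All three theorems rest on the following property of this system.

**Lemma 2.** *Let $n>0$, a real function $V$, and complex functions $W,P$ satisfy Eq.(5) on $(-\infty,t_1]$, with $u=\operatorname{Re}(bW)\ge0$. Suppose that $V\to V_-$ and $|P|^2/n\to0$ as $t\to-\infty$. Then $|V|\ge|V_-|$ on $(-\infty,t_1]$. In particular, if $V_-\neq0$, then $V(t_1)$ is nonzero and has the sign of $V_-$.*

*Proof.* Eq.(5) gives $(|P|^2)'=-4u|P|^2+4\sigma|b|^2nVV'$. Hence

$$\frac{\mathrm d}{\mathrm dt}\left(2\sigma|b|^2V^2-\frac{|P|^2}{n}\right)=2(\sigma+2)\,u\,\frac{|P|^2}{n}\ \ge0. \tag{6}$$

Integration yields $2\sigma|b|^2(V^2-V_-^2)\ge|P|^2/n\ge0$. ∎

The solution of Lemma 1(a) has $W=\mu/b+O(n)$, and thus $P=O(n)$. Lemma 2 applies to it for as long as $|A|$ is nondecreasing, with

$$V_-=\operatorname{Im}(\mu/b). \tag{7}$$

## 3 Results and discussion

*Case I. Single-humped plasmon-solitons*

**Theorem 1.** *Let $\sigma>0$ and $g,\lambda\in\mathbb C$. Eq.(2) has a single-humped soliton if and only if $g\notin(-\infty,0]$ and $\lambda=\kappa^2b^2$ for some $\kappa>0$, where $b$ is defined by Eq.(3). Up to translation and a constant phase, this soliton is the pulse of [1–3],*

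$$A(t)=\left(\kappa^2/g_0\right)^{1/(2\sigma)}\left[\operatorname{sech}(\sigma\kappa t)\right]^{(1+i\beta)/\sigma}. \tag{8}$$

*Proof.* The function in Eq.(8) has $W=-\kappa\tanh(\sigma\kappa t)$ and $n=\kappa^2-W^2$. For $\lambda=\kappa^2b^2$ this gives $P=0$ and $W'=-\sigma n$, so it solves Eq.(2).

Conversely, let $A$ be a single-humped soliton, centered as in Lemma 1(b). Its modulus is even, and is positive and nondecreasing on $(-\infty,0]$. Thus $A(0)\ne0$, so $A$ is even and $A'(0)=0$. In particular $V(0)=0$. Lemma 2 and Eq.(7) force $\mu=\kappa b$ with $\kappa$ real, and $\kappa=\operatorname{Re}\mu>0$. Lemma 1(a) now identifies $A$ with Eq.(8). ∎

To study stability, rescale $t$ and $A$ so that $\kappa=g_0=1$. This multiplies $d$ by a positive number. Then
$$W=u=-\tanh\sigma t,\qquad n=1-W^2,\qquad W'=-\sigma n,\qquad \eta=\operatorname{Re}(db^2).$$
In the moving frame, put $\Psi=e^{iqz}(A+\psi)$. The linearized equation is $\psi_z=dL\psi$, where
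$$L\psi=\psi''-b^2\psi+\mathcal M\psi,\qquad \mathcal M\psi=gn\left[\psi+2\sigma A\operatorname{Re}(\psi/A)\right].$$
The operator $dL$ is real-linear on $L^2(\mathbb R)$, with domain $H^2(\mathbb R)$. Its spectrum means that of its complexification.

**Theorem 2.** *The soliton of Eq.(8) is linearly unstable whenever $\eta\neq0$. More precisely:*

(i) *If $\eta>0$, then $dL$ has a real positive eigenvalue with an even eigenfunction.*

(ii) *If $\eta<0$, its essential spectrum meets the open right half-plane.*

(iii) *If $\eta>0$ and $\operatorname{Im}k''>0$, the eigenvalue zero has algebraic multiplicity exactly two.*

Part (ii) is the familiar instability of the background.

*Proof.* Eq.(5) is first linearized. Suppose $L\psi=\nu A-cA'$ with $\nu\in\mathbb C$ and $c\in\mathbb R$. Then $\phi=\psi/A$ satisfies
$$\phi''+2bW\phi'+2\sigma gn\operatorname{Re}\phi=\nu-cbW.$$
Put $W_1=\phi'/b$, $V_1=\operatorname{Im}W_1$ and $n_1=2\sigma n\operatorname{Re}\phi$. The equation for $\phi$ reads

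$$P_1:=W_1'+\sigma n_1=\frac\nu b-cW-2bWW_1-bn_1. \tag{9}$$

Differentiating, and using $n_1'=2\sigma Wn_1+2\sigma n\operatorname{Re}(bW_1)$, one finds

$$V_1'=\operatorname{Im}P_1,\qquad P_1'=-2bWP_1+2i\sigma|b|^2nV_1+c\sigma n. \tag{10}$$

For $c=0$, the pair $(V_1,P_1)$ thus satisfies Eq.(5).

(i) The signs of an Evans function near zero and at infinity are compared, as in [10]. For $s\ge0$, the number $d(b^2+s/d)$ has real part $\eta+s>0$. Since $\operatorname{Re}d\ge0$, it follows that $b^2+s/d\notin(-\infty,0]$. Let $\mu(s)$ be its square root with positive real part.

For $a\in\mathbb C$, a solution $\psi=e^{\mu t}\xi$ of $dL\psi=s\psi$ on $t\le0$ is defined by

$$\xi(t)=a-\int_{-\infty}^t\frac{1-e^{-2\mu(t-\tau)}}{2\mu}\,e^{-\mu\tau}\mathcal M\big(e^{\mu\tau}\xi(\tau)\big)\,\mathrm d\tau. \tag{11}$$

Here $|e^{-\mu\tau}\mathcal M(e^{\mu\tau}\xi)|\le(1+2\sigma)|g|\,n|\xi|$, and $n$ decays exponentially. Volterra iteration therefore gives a solution that is $C^1$ in $s$, with the following estimates:

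- For fixed $s$ and $t\to-\infty$, the functions $\xi-a$ and $\xi'$ are $O(n)$, and their $s$-derivatives are $O(|t|n)$.
- As $s\to\infty$, one has $\psi'(0)=\mu a+O(1)$.

Write $A\sim Ce^{bt}$ at $-\infty$. Let $\psi_1$ and $\psi_2$ correspond to $a=bC$ and $a=iC$. They are independent over $\mathbb R$, and at $s=0$ they equal $A'$ and $iA$. Define
$$E(s)=\operatorname{Im}\left(\overline{\psi_1'(0)}\,\psi_2'(0)\right).$$
Then $E(0)=0$. Since $\operatorname{Im}(i\bar b)=1$, one also has $E(s)=|\mu C|^2(1+o(1))>0$ for large $s$.

The function $\chi=\partial_s\psi_2|_{s=0}$ solves $L\chi=(i/d)A$. As $\mu'(0)=1/(2bd)$, its variables in Eq.(9) satisfy
$$W_1=\frac{i}{2db^2}+O(|t|n),\qquad n_1=O(|t|n),\qquad P_1=O(|t|n).$$
Hence $|P_1|^2/n\to0$ and $V_1\to\eta/(2|db^2|^2)>0$. Lemma 2 gives $V_1(0)>0$. Since $A''(0)=-\sigma b$ and $\chi'(0)=bW_1(0)$,

$$E'(0)=-\sigma|b|^2V_1(0)<0. \tag{12}$$

Thus $E(s)=0$ for some $s>0$. At this $s$, a nontrivial real combination of $\psi_1$ and $\psi_2$ has zero derivative at $t=0$. Its even extension is the required eigenfunction.

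(ii) The coefficients of $\mathcal M$ vanish at infinity. The essential spectrum therefore contains $-db^2$, whose real part is $-\eta>0$.

(iii) The essential spectrum now has real part at most $-\eta$. The solutions of $L\psi=0$ that decay at $-\infty$ form a real plane, spanned by $iA$ and $A'$. By parity, it remains to exclude an even $H^2$ solution of $L\psi=iA/d$ and an odd $H^2$ solution of $L\psi=A'/d$.

An even solution would differ from $\chi$ on $t\le0$ by a real combination of $iA$ and $A'$. Both of these have $V_1\equiv0$. It would thus have $V_1(0)>0$, contradicting $\psi'(0)=0$.

In the odd case, the identity $L(itA)=2iA'$ reduces the equation to $L\psi=-cA'$, with $c=-\operatorname{Re}(1/d)\neq0$. If $\beta=0$, then $L$ is symmetric for the real inner product, and pairing with $A'$ gives a contradiction.

Let $\beta\ne0$ and put $U=V_1-c\beta/(2|b|^2)$. Eq.(9) gives $\operatorname{Im}(P_1/b)=-2WU$. Since $b+\bar b=2$, it follows that $\operatorname{Im}(bP_1)=2U'+2|b|^2WU$. Eq.(10) then yields

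$$U''+4WU'+|b|^2(4W^2-2\sigma n)U=\sigma c\beta n. \tag{13}$$

On $t<0$, Eq.(13) has the solution $\sum_{j\ge1}U_jn^j$, where
$$\alpha_1U_1=\sigma c\beta,\qquad \alpha_{j+1}U_{j+1}=\left[\alpha_j+2\sigma(\sigma j+|b|^2)\right]U_j,\qquad \alpha_j=4(\sigma^2j^2+2\sigma j+|b|^2).$$
The ratio of successive terms $\alpha_jU_j$ is positive and equals $1+\frac1{2j}+O(j^{-2})$. Hence $U_j\sim C_1j^{-3/2}$ with $C_1\neq0$, and the series converges for $n<1$.

Let $Y$ be $|A|^2$ times the difference between $U$ and this series. It tends to zero at $-\infty$ and solves
$$Y''+\beta^2[4-(4+2\sigma)n]Y=0.$$
Thus $Y'\to0$ as well, and Gronwall's inequality for $Y'^2+4\beta^2Y^2$ gives $Y=0$. Consequently,
$$U'(0)=\lim_{n\uparrow1}2\sigma\sqrt{1-n}\sum_{j\ge1}jU_jn^j=2\sigma\sqrt\pi\,C_1\neq0.$$
But oddness gives $n_1(0)=0$. Then $P_1(0)=0$ by Eq.(9), so $U'(0)=0$, a contradiction. ∎

*Case II. Multi-pulse plasmon-solitons*

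If $g>0$, the last identity in the proof of Lemma 1 makes $\lambda$ real, hence positive. Every soliton is then given by Eq.(8). For non-real $g$ there are many others. An *$N$-pulse soliton* is one whose orbit, modulo phase, makes exactly $N$ excursions close to the orbit of Eq.(8).

**Theorem 3.** *Let $\sigma>0$, $g\notin\mathbb R$ and $N\ge2$. There is a sequence of nonzero real numbers $\varepsilon\to0$ for which Eq.(2), with $\lambda=b^2e^{2i\varepsilon}$, has an $N$-pulse soliton.*

The use of a reversible return map with a logarithmic twist is due to Afendikov and Mielke [4], as is the conclusion wherever their hypotheses have been verified. Here Lemma 2 replaces their transversality condition.

*Proof.* Take $g_0=1$ and $\varepsilon$ small. Identify states that differ by a constant phase, and let $R(A,A')=(A,-A')$ be the time reversal.

*Step 1: passage near the origin $O$.* With $f$ as in Lemma 1, use the coordinates $x=f(A)+A'$ and $y=f(A)-A'$. They are $C^1$ jointly with $\varepsilon$, and $R$ exchanges them. Invariance of the graph means that $Df(A)f(A)=\lambda A-g|A|^{2\sigma}A$. Hence
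$$x'=Df(A)x,\qquad y'=-Df(A)y.$$

Since $\beta\ne0$, one can fix a box $|x|,|y|\le\delta$ in which $\|Df-b\|\le\frac12\min(1,|\beta|)$. In this box $\log|x|$ and $-\log|y|$ grow at rates in $[\frac12,\frac32]$. The angle $\arg(x/y)$ moves in a fixed direction at speed at least $|\beta|$.

Use the coordinate $\zeta=x/y$ on the entry face $|y|=\delta$, and $\zeta=y/x$ on the exit face $|x|=\delta$. An orbit entering at a small $\zeta\neq0$ crosses $|x|=|y|$ once and then exits. As $\zeta\to0$, the time to this crossing diverges, the crossing point tends to $O$, and the exit coordinate tends to zero.

*Step 2: the return map.* An orbit near that of Eq.(8) meets two kinds of *events* alternately. Each is recorded by two real coordinates $(h,r)$:

- At a *peak*, it crosses $\operatorname{Re}\bar AA'=0$ near $(A,A')=(1,0)$. Put $h=\operatorname{Im}\bar AA'$ and $r=|A|$.
- At a *gap*, it crosses $|x|=|y|$ in the box. Put $r+ih=x\bar y$.

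Both crossings are transversal away from $O$, and $R$ acts as $(h,r)\mapsto(-h,r)$. If an orbit converges to $O$, count $O$ as its gap and continue along the unstable orbit.

By Step 1, the map $T$ from one event to the next is continuous jointly with $\varepsilon$. Reversibility gives $T^{-1}=RTR$. Put $e_j=T^jO$, and let $h_j(\varepsilon)$ be its first coordinate. Any fixed number of these events is defined for small $\varepsilon$. Since $e_{-j}=Re_j$,

$$h_{-j}=-h_j,\qquad h_K=0\iff e_K=e_{-K}\iff e_{2K}=O. \tag{14}$$

If $h_K=0$, the sequence $h_j$ has period $2K$. Call the least such $K\ge1$ the *order* of $\varepsilon$. Then $h_j=0$ exactly when $K$ divides $j$, and the unstable orbit is a $K$-pulse soliton.

The value $\varepsilon=0$ has order one. For small $\varepsilon\ne0$, the modulus increases up to the first peak, and $V_-=\sin\varepsilon\neq0$. Lemma 2 gives $A'\ne0$ at that peak, so $h_1\neq0$.

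*Step 3: multiplying the number of pulses.* Let $\varepsilon_0$ have order $K$ and be an endpoint of an open interval $I$ on which $h_K\neq0$. The claim is that, for every $M\ge2$, the zeros of $h_{KM}$ in $I$ accumulate at $\varepsilon_0$.

Let $\Phi_\varepsilon(\zeta)$ be the $K$-th event after an exit at $\zeta$. At $(\zeta,\varepsilon)=(0,\varepsilon_0)$ this orbit segment avoids $O$. Thus $\Phi$ is jointly $C^1$ nearby and is a local diffeomorphism in $\zeta$. Let $\ell_h$ and $\ell_r$ be the two components of its $\zeta$-differential at that point. Both are nonzero real linear forms.

Let $\zeta_{\rm in}$ and $\zeta_{\rm out}$ be the entry and exit coordinates on either side of $e_{2K}$. For $\varepsilon\in I$ near $\varepsilon_0$ they are continuous and nonzero, and they tend to zero as $\varepsilon\to\varepsilon_0$. By construction and reversibility,
$$\Phi_\varepsilon(0)=e_K,\qquad \Phi_\varepsilon(\zeta_{\rm in})=Re_K,\qquad \Phi_\varepsilon(\zeta_{\rm out})=e_{3K}.$$

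The first two events have the same $r$, so $\ell_r(\zeta_{\rm in})=o(|\zeta_{\rm in}|)$. A continuous branch of $\arg\zeta_{\rm in}$ therefore stays bounded as $\varepsilon\to\varepsilon_0$. By Step 1, continuous branches of $\arg(x\bar y)$ at $e_{2K}$ and of $\arg\zeta_{\rm out}$ then diverge.

The first divergence proves the claim for $M=2$, and hence for all even $M$.

For $M=3$, note that $h_K$ has constant sign on $I$ and that
$$h_{3K}-h_K=\ell_h(\zeta_{\rm out})+o(|\zeta_{\rm out}|).$$
The second divergence gives points arbitrarily near $\varepsilon_0$ with $h_{3K}/h_K>1$. At the zeros of $h_{2K}$, Eq.(14) gives $h_{3K}/h_K=-1$. The intermediate value theorem proves the claim.

For $M=2m+1\ge5$, use induction. By Eq.(14), the ratio $h_{KM}/h_K$ equals $1$ at the zeros of $h_{Km}$ and $-1$ at the zeros of $h_{K(m+1)}$. The intermediate value theorem applies again.

*Step 4: exact order.* Let $p$ be prime. Choose a zero of $h_{Kp}$ and a zero of $h_{K(p+1)}$ in $I$, both close to $\varepsilon_0$. At the latter, $h_{Kp}\neq0$, since otherwise the order would divide $K$. Move from it towards the former, and stop at the first zero $\varepsilon_1$ of $h_{Kp}$. This point is an endpoint of an interval on which $h_{Kp}\ne0$.

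By continuity from $\varepsilon_0$, one has $h_j(\varepsilon_1)\neq0$ whenever $1\le j\le Kp$ and $K\nmid j$. The order of $\varepsilon_1$ is thus a multiple of $K$ that divides $Kp$ and differs from $K$. It equals $Kp$.

Start from $K=1$, $\varepsilon_0=0$, and repeat this for the prime factors of $N$. The result is a parameter of order $N$, as close to zero as desired. ∎

*Discussion*

For the Kerr nonlinearity, Theorem 1 gives the selection rule sought in [9]. In the notation of that paper, a single-humped soliton of peak amplitude $A_0$ exists exactly when

$$\eta'=-\kappa^2(1+i\beta)^2,\qquad \frac{\gamma'}{\eta'}=-\frac{2+i\beta}{1+i\beta}\,\frac1{A_0^2} \tag{15}$$

for some $\kappa>0$ and real $\beta$. The relation $\gamma'=-2\eta'/A_0^2$ used in [9] holds only for $\beta=0$. The reason is that continuing the real elliptic solutions to complex parameters solves the equation with $A^3$ in place of $|A|^2A$. By Lemma 1, neither an asymmetric Fano-like profile nor an algebraically decaying Lorentzian can be a soliton of Eq.(2).

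For a given waveguide with $\eta\neq0$, a stationary single-humped soliton exists exactly when $g\notin(-\infty,0]$ and $\eta\operatorname{Re}(db^2)>0$. Its width and propagation constant are then unique:
$$\kappa^2=\frac{\eta}{\operatorname{Re}(db^2)},\qquad q=\kappa^2\operatorname{Im}(db^2).$$
Varying $q$ changes $\arg\lambda$ monotonically, while $|\lambda|$ can be scaled out. The solitons of Theorem 3 therefore occur in this same waveguide.

For real $k''$, the existence condition reduces to $\eta\operatorname{Im}\gamma<0$. In that case a change of pulse velocity adds a term $(c/d)A'$ to Eq.(2), with $c$ real. The unimodular factor $e^{-ct/(2d)}$ removes it, so the classification covers pulses of every velocity.

The arXiv version of [3] states that the pulse is asymptotically stable for large linear loss. Theorem 2(i) contradicts that statement, since in the parabolic case considered there a positive eigenvalue implies Lyapunov instability [11, Section 5.1].

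Stability at $\eta=0$, drifting pulses for non-real $k''$, dark solitons and external driving are not treated here.

## 4 Conclusion

The single-humped solitons of the complex Duffing equation have been classified for all coefficients and all powers, and they are exactly the chirped pulses of Eq.(8). Each is linearly unstable under linear loss as well as under linear gain. Every non-real nonlinear coefficient also supports infinitely many solitons with any prescribed number $N\ge2$ of pulses. When $\eta\ne0$, a linearly stable, stationary, single-humped plasmon-soliton therefore requires an effect that is absent from Eq.(1).
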